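# A short proof of weak–strong uniqueness for a compressible fluid interacting with a plate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trifunović proved weak–strong uniqueness for the compressible Navier–Stokes equations coupled to a clamped plate. His proof first shows that the plate of a weak solution is more regular than the energy indicates. We remove this step by constructing an explicit map with bounded gradient from the possibly non-Lipschitz weak domain onto the strong domain. The relative energy remainder then reduces to one pointwise inequality. The argument does not use plate damping, and it weakens the hypotheses for the undamped plate in three dimensions.

## 1. The result

### Setting

Let $d\in\{2,3\}$, let $n=d-1$, and let $\Gamma\subset\mathbb R^n$ be a bounded Lipschitz domain. The fluid occupies
$$\Omega_h(t)=\{x=(X,z):X\in\Gamma,\ 0<z<h(t,X)\}.$$
The displacement in [12] is $w=h-1$. The graph of $h$ is the *plate*, the rest of the boundary is $\Sigma$, and $\mathbf e$ is the vertical unit vector. A pair $(\phi,\psi)$ is *compatible* if $\phi=0$ on $\Sigma$ and $\phi=\psi\mathbf e$ on the plate. Traces on the plate are limits along almost every vertical line.

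Fix $\alpha\ge0$, $\mu>0$ and $\lambda>-2\mu/3$, and put
$$\mathbb S(\nabla u)=\mu\nabla u+(\mu+\lambda)(\operatorname{div}u)I,\qquad \mathcal L=\partial_t^2+\Delta^2-\alpha\Delta\partial_t,\qquad P(\rho)=\frac{\rho^\gamma}{\gamma-1}.$$
Note that $\mathbb S(\nabla u):\nabla u\ge\mu|\nabla u|^2$. The system is
$$\begin{gathered}\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad \partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)=\operatorname{div}(\mathbb S(\nabla u)-\rho^\gamma I),\\ \mathcal Lh=-\mathbf e\cdot(\mathbb S(\nabla u)-\rho^\gamma I)|_{z=h}\,(-\nabla h,1),\end{gathered}$$
with $(u,\partial_th)$ compatible and $h-1\in W^{2,2}_0(\Gamma)$.

In expressions such as $L^2W^{1,q}$, the first space refers to $t\in(0,T)$. Unlabelled integrals are over $\Omega_h(t)$, and $D=\partial_t+u\cdot\nabla$.

A *finite energy weak solution* has
$$0\le\rho\in L^\infty L^\gamma,\quad u\in L^2W^{1,2},\quad h-1\in L^\infty W_0^{2,2}\cap W^{1,\infty}L^2,\quad \alpha\partial_th\in L^2W_0^{1,2},$$
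with $(u,\partial_th)$ compatible. For almost every $\tau$ it satisfies
$$\Big[\int\rho\varphi\Big]_0^\tau=\int_0^\tau\!\!\int\rho D\varphi,\tag{C}$$
$$\begin{aligned}\Big[\int\rho u\cdot\phi+\int_\Gamma\partial_th\,\psi\Big]_0^\tau={}&\int_0^\tau\!\!\int\big(\rho u\cdot D\phi+\rho^\gamma\operatorname{div}\phi-\mathbb S(\nabla u):\nabla\phi\big)\\&+\int_0^\tau\!\!\int_\Gamma\big(\partial_th\,\partial_t\psi-\Delta h\,\Delta\psi-\alpha\nabla\partial_th\cdot\nabla\psi\big),\end{aligned}\tag{M}$$
$$\Big[\int\big(\tfrac12\rho|u|^2+P(\rho)\big)+\tfrac12\int_\Gamma\big(|\partial_th|^2+|\Delta h|^2\big)\Big]_0^\tau+\int_0^\tau\Big(\int\mathbb S(\nabla u):\nabla u+\alpha\|\nabla\partial_th\|_2^2\Big)\le0.\tag{E}$$
Here $\varphi,\phi,\psi$ are smooth, $(\phi,\psi)$ is compatible, and $\psi$ vanishes near $\partial\Gamma$. Values at time $0$ are given by the initial data. In [12], (C) and (M) are stated for $\tau=T$; cutting off in time gives the form above.

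A *strong solution* $(r,U,H)$ solves the system almost everywhere, has $r$ and $1/r$ positive and bounded, and satisfies
$$r,\ \nabla r,\ \partial_tr,\ U,\ \nabla U,\ \nabla^2U,\ \partial_tU\in L^2L^q(\Omega_H),\qquad H\in L^2W^{4,2}\cap W^{2,2}L^2.$$

**Theorem A.** *Let $\gamma>d/2$ and $q>d$. If $d=3$, assume also $q>6\gamma/(5\gamma-6)$. Let $(\rho,u,h)$ be a finite energy weak solution and $(r,U,H)$ a strong solution on $(0,T)$, with the same initial data and with $\inf h>0$ and $\inf H>0$. Then $(\rho,u,h)=(r,U,H)$.*

### Previous results

For rigid walls, the relative energy method for this problem is due to Germain [4], Feireisl, Novotný and Sun [3], and Feireisl, Jin and Novotný [2]. For plates, Trifunović [12, Main result II] states Theorem A when $d=2$, and when $d=3$ and $\alpha>0$. When $d=3$ and $\alpha=0$, he requires one of the following stronger conditions:

- $\gamma>2$ and $q>4$;
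- $12/7<\gamma\le2$, $q>4\gamma/(3\gamma-4)$ and $\nabla U\in L^\infty L^\infty$.

His proof, the only one I know, first establishes $\Delta h\in L^2W^{\sigma,2}$ for some $\sigma>0$, in order to obtain $\nabla h\in L^2L^\infty$. It then pulls both solutions back to a cylinder and estimates eleven remainder terms, distinguishing three regimes of $(\alpha,\gamma)$.

Later work on related models handles the roughness of the weak domain by assumption. Mensah and Ngougoue Ngougoue [8] prove uniqueness for viscoelastic shells among weak solutions with displacement in $L^\infty C^1$. Liu, Mitra and Nečasová [7] assume additional regularity of the displacement in an incompressible inviscid limit.

### What is new

The new ingredient is the map in Lemma 2. It has three consequences.

1. The proof uses only the energy bounds of the weak solution. No regularity theorem is needed.
2. The weak equations are never transformed, and the single inequality (8) replaces the term-by-term analysis.
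3. The parameter $\alpha$ plays no role, so the extra hypotheses for $\alpha=0$ disappear.

Moving the strong solution to the weak domain is a known device; see [11]. Smoothing a graph at a scale proportional to the depth is also classical; see, for example, [5]. What we add is the correction $-\varepsilon|\nabla\eta_\varepsilon|$ in (3), which makes the gradient of the map bounded.

The proof is complete at §5.1, except when $d=2$ and $q\le\gamma/(\gamma-1)$. That range belongs to the statement in [12], but the Hölder estimate used there does not reach it. We cover it in §5.2.

An appendix, not used for Theorem A, gives a short proof of the other main result of [12].

## 2. Preliminaries

Put $2^*=6$ if $d=3$ and $2^*=\infty$ if $d=2$. Since $\gamma>d/2$, we can fix $m$ with
$$4\le m<2^*,\qquad \frac1\gamma+\frac2m<1.\tag{1}$$
Displacements and plate velocities are extended by zero outside $\Gamma$. Let $\mathcal C=\Gamma\times(0,1)$. The first lemma is standard.

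**Lemma 1.** *If $v\in W^{1,2}(\Omega_h(t))$ and $(v,\psi)$ is compatible, then for $0\le\theta<1/2$, uniformly in $t$,*
$$\|v\|_m+\|\psi\|_{W^{\theta,2}(\mathbb R^n)}\le C\|\nabla v\|_2,\qquad \int\operatorname{div}v=\int_\Gamma\psi.$$

*Proof.* Put $\tilde v(X,s)=v(X,sh)$. Since $\nabla h$ is bounded in every $L^p$ with $p<\infty$, we have $\|\nabla\tilde v\|_{L^\ell(\mathcal C)}\le C\|\nabla v\|_2$ for all $\ell<2$. Extend $\tilde v$ by zero to $\mathbb R^n\times(0,1)$, and apply the Poincaré, Sobolev and trace inequalities with $\ell$ close to $2$.

For the identity, integrate over $\mathcal C$ the relations
$$h\,\widetilde{\partial_zv_d}=\partial_s\tilde v_d,\qquad h\,\widetilde{\partial_iv_i}=\partial_i(h\tilde v_i)-\partial_s(s\,\partial_ih\,\tilde v_i)\quad(i<d).\qquad\square$$

Differentiating $\int_\Gamma\int_0^h\varphi$ in time and applying the identity to $\varphi u$ gives, for smooth $\varphi$,
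$$\Big[\int\varphi\Big]_0^\tau=\int_0^\tau\!\!\int(D\varphi+\varphi\operatorname{div}u).\tag{R}$$

For a function $g$ on $\Omega_H$, define $\bar g(t,X,s)=g(t,X,(1-s)H)$ on $\mathcal C$. Thus $s$ is the relative depth, and the plate is $s=0$.

We call $(r,U,H)$, not necessarily a solution, a *comparison triple* if the following hold.

- The functions $r,H$ are positive, $(U,\partial_tH)$ is compatible, and $H-1\in L^2(W^{4,2}\cap W^{2,2}_0)\cap W^{2,2}L^2$.
- For some $p\in(2,\infty)$ with $1/\gamma+1/p+1/m<1$,
$$\bar r\in\mathcal X:=L^2W^{1,p}\cap W^{1,2}L^p,\qquad \bar U\in\mathcal Y:=L^2C^1(\overline{\mathcal C})\cap W^{1,2}L^p.$$
- The quantity $K=\sup(r+r^{-1}+|U|+H^{-1}+|\nabla H|)+\sup_t\|\Delta H\|_2$ is finite.

Compatibility gives $|\partial_tH|\le K$, so $H$ is Lipschitz in $(t,X)$. In §§3–4, constants depend on the triple only through $K$.

We may assume $q<\infty$. We use two standard embeddings [6, Ch. 1, Thms 2.3 and 3.1], [1, Thm III.4.10.2], which hold on Lipschitz domains by extension:
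$$\begin{aligned}L^2W^{4,2}\cap W^{2,2}L^2&\subset W^{1,2}W^{2,2}\cap CW^{3,2}\cap C^1W^{1,2},\\ L^2W^{2,q}\cap W^{1,2}L^q&\subset CB^1_{q,2}\subset C(L^\infty\cap W^{1,2})\qquad(q>d).\end{aligned}\tag{2}$$
For a strong solution, the first gives $\nabla H\in L^\infty L^\infty$ and $\nabla^2H,\partial_tH\in L^\infty L^q$. Hence $\nabla U\in L^2L^\infty$, and the chain rule gives $\bar U\in L^2W^{2,q}\cap W^{1,2}L^q$. By the second embedding, $U$ is bounded. So a strong solution is a comparison triple, with $p=q$, whenever $1/\gamma+1/q+1/m<1$.

## 3. The map

Fix a comparison triple. Put $\eta=h-H$ and $\beta(t)=\|\Delta\eta(t)\|_2$. The function $\beta$ is bounded and controls $\|\eta\|_{W^{2,2}(\mathbb R^n)}$.

**Lemma 2.** *There are homeomorphisms $\Phi(t,\cdot):\overline{\Omega_h(t)}\to\overline{\Omega_H(t)}$ of the form $\Phi=(X,\zeta)$, with $\zeta$ increasing in $z$, which equal the identity when $\eta(t)=0$. The map $(t,x)\mapsto(t,\Phi)$ is continuous, and locally bi-Lipschitz away from the plate. Writing $g^\Phi=g\circ\Phi$, we have:*

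*(a) $|\nabla\Phi|\le C$, and $\|\nabla\Phi-I\|_p\le C_p\beta$ for all $p<\infty$.*

*(b) $\|g^\Phi\|_p\le C\|g\|_{\tilde p}$ for $p<\tilde p$. Also $\|\nabla(\Phi^{-1})\|_p\le C_p$ for all $p<\infty$. If $d=2$, then $\Phi(t,\cdot)$ is uniformly bi-Lipschitz.*

*(c) $\|\partial_t\Phi\|_m\le C(\beta+\|\partial_t\eta\|_{W^{\theta,2}})$ for some $\theta<1/2$.*

*Proof.* Let $\eta_\varepsilon=\vartheta_\varepsilon*\eta$, where $\vartheta\ge0$ is an even mollifier on $\mathbb R^n$ supported in the unit ball. For $0<\varepsilon\le1$, define
$$b(t,X,\varepsilon)=\eta_\varepsilon-\varepsilon|\nabla\eta_\varepsilon|.\tag{3}$$

The functions $\partial_\varepsilon\eta_\varepsilon$, $\varepsilon\nabla^2\eta_\varepsilon$ and $\varepsilon\partial_\varepsilon\nabla\eta_\varepsilon$ are convolutions of $\nabla\eta$, at scale $\varepsilon$, with the kernels $-Y\vartheta(Y)$, $\nabla\vartheta$ and $-\operatorname{div}(Y\vartheta)$. These kernels have mean zero. By Poincaré's inequality on a ball of radius $\varepsilon$, all three functions are bounded by $C\varepsilon^{1-n/2}\|\nabla^2\eta\|_2\le C\beta$. Also $\varepsilon|\nabla\eta_\varepsilon|\le C\sqrt\varepsilon\,\|\nabla\eta\|_4$. Therefore
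$$b=\eta+O(\beta\sqrt\varepsilon),\qquad \partial_\varepsilon b=-|\nabla\eta_\varepsilon|+O(\beta),\qquad \nabla b=\nabla\eta_\varepsilon+O(\beta).\tag{4}$$

For a small constant $\kappa>0$, put
$$Z(t,X,s)=(1-s)\big(H+b(t,X,\kappa s)\big),\qquad \Lambda=(1-s)|\nabla\eta_{\kappa s}|.$$
Then $\|\Lambda\|_{L^p(\mathcal C)}\le\|\nabla\eta\|_p\le C_p\beta$ for all $p<\infty$, and also for $p=\infty$ if $d=2$. By (4),
$$J:=-\partial_sZ=h+\kappa\Lambda+O(\beta\sqrt\kappa).$$
Fix $\kappa$ so that the error term is at most $\frac12\inf h$. Then
$$C^{-1}(1+\Lambda)\le J\le C(1+\Lambda),\qquad |J-H|\le C(\beta+\Lambda).$$

The function $Z$ is continuous, locally Lipschitz for $s>0$, and decreases from $h$ to $0$ as $s$ runs from $0$ to $1$. We may therefore define $\zeta$ by
$$\zeta\big(t,X,Z(t,X,s)\big)=(1-s)H.$$
This gives the qualitative assertions. Differentiating, with $\partial$ denoting $\partial_t$ or $\partial_{X_i}$, we find
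$$\partial_z\zeta=\frac HJ,\qquad \partial\zeta=\frac{1-s}{J}\big((J-H)\,\partial H-H\,\partial b\big).$$
Hence $|\nabla\Phi-I|\le C(\beta+\Lambda)/(1+\Lambda)$ and $|(\nabla\Phi)^{-1}|\le CJ$. Since $dx=J\,dX\,ds$, the bounds on $\Lambda$ and Hölder's inequality give (a) and (b).

Similarly, $|\partial_t\zeta|\le C(\beta+\Lambda+|\partial_tb|)/J$. For (c) it remains to bound $\partial_tb(t,X,\kappa s)$ in $L^m(\mathcal C)$. Take $\ell=m$ if $d=2$, and $2m/3<\ell<4$ if $d=3$. Then $W^{\theta,2}(\mathbb R^n)\subset L^\ell$ for some $\theta<1/2$. Since $|\partial_tb|\le(\vartheta+|\nabla\vartheta|)_\varepsilon*|\partial_t\eta|$, Young's inequality gives
$$\|\partial_tb(t,\cdot,\varepsilon)\|_m^m\le C\varepsilon^{\,n-mn/\ell}\|\partial_t\eta\|_\ell^m.$$
The exponent of $\varepsilon$ exceeds $-1$, so this bound is integrable in $\varepsilon$. $\square$

## 4. The relative energy

Set $R=r^\Phi$, $V=U^\Phi$ and $v=u-V$. The pair $(v,\partial_t\eta)$ is compatible, so Lemmas 1 and 2 give
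$$\|v\|_m+\|\partial_t\Phi\|_m+\|\nabla\Phi-I\|_m\le C(\beta+\|\nabla v\|_2)\in L^2(0,T).\tag{5}$$
We first check that these functions can be used as test functions. The initial density and velocity are those of the strong solution, so they are bounded.

**Lemma 3.** *The identities (C) and (R) hold for $\varphi=g^\Phi$ whenever $\bar g\in\mathcal X$. The identity (M) holds for $(\phi,\psi)=(V,\partial_tH)$.*

*Proof.* We have
$$|\nabla(g^\Phi)|\le C|\nabla g|^\Phi,\qquad |D(g^\Phi)|\le|\partial_tg|^\Phi+C(|u|+|\partial_t\Phi|)\,|\nabla g|^\Phi.$$
By (1) and (5), $u,\partial_t\Phi\in L^2L^m$ and $\sqrt\rho\,(|u|+|\partial_t\Phi|)\in L^2L^2$. By (E), $\sqrt\rho\,u\in L^\infty L^2$. Hölder's inequality and Lemma 2(b) now show that (C) and (R) are stable under convergence of $\bar g$ in $\mathcal X$. Likewise, (M) is stable under convergence of $(\bar U,\psi)$ in $\mathcal Y\times(L^2W_0^{2,2}\cap W^{1,2}L^2)$.

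Lipschitz functions independent of $s$ near $s=0$ are dense in $\mathcal X$: take a smooth function and replace $s$ by $\max(s,\varepsilon)$. For such $\bar g$, the function $g^\Phi$ is Lipschitz in $(t,x)$. Extending and mollifying it proves (C) and (R).

For (M), reflect and mollify $(\bar U,\psi)$ in time, keeping $H$ and $\Phi$ fixed. This preserves compatibility, so we may assume $\bar U\in C^1([0,T]\times\overline{\mathcal C})$ and $\psi\in C^1W^{2,2}_0$. Choose a smooth $\chi(z)$ that vanishes near $0$ and equals $1$ for $z\ge\inf h$. Write
$$(V,\psi)=(\chi\psi\mathbf e,\psi)+(V_0,0).$$

The first pair is admissible by density of $C_c^\infty(\Gamma)$ in $W_0^{2,2}$. Indeed, $\operatorname{div}(\chi\psi\mathbf e)=\chi'\psi$, the space $W^{2,2}(\Gamma)$ embeds in $L^\infty\cap W^{1,p}$ for all finite $p$, and $\rho|u|^2\in L^1L^{p'}$ for large $p$.

The field $V_0$ is continuous and vanishes on $\partial\Omega_h$. It has bounded gradient, and $\partial_tV_0\in L^2L^m$. Replace each component $g$ by $\operatorname{sgn}(g)(|g|-\varepsilon)_+$, which vanishes near the boundary, and mollify. The approximations converge uniformly, their gradients converge boundedly almost everywhere, and their time derivatives converge in $L^2L^m$. By (1), we can pass to the limit in (M). $\square$

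Put $P(\rho|R)=P(\rho)-P(R)-P'(R)(\rho-R)=P(\rho)-\rho P'(R)+R^\gamma$, and
$$\mathcal E=\int\big(\tfrac12\rho|v|^2+P(\rho|R)\big)+\tfrac12\int_\Gamma\big(|\partial_t\eta|^2+|\Delta\eta|^2\big).$$
As in [2], start from (E) and subtract (M) for $(V,\partial_tH)$. Then add (C) for $\frac12|V|^2-P'(R)$, add (R) for $R^\gamma$, and add the time integral of
$$\frac d{dt}\int_\Gamma\big(\tfrac12|\partial_tH|^2+\tfrac12|\Delta H|^2-\Delta h\,\Delta H\big)=\int_\Gamma\big(\partial_tH\,\partial_t^2H-\Delta^2H\,\partial_t\eta-\Delta h\,\Delta\partial_tH\big).$$
This last identity follows by mollifying $H$ in time and integrating by parts. Using
$$D(R^\gamma)=RP''(R)DR,\qquad \rho^\gamma-R^\gamma=(\gamma-1)P(\rho|R)+RP''(R)(\rho-R),$$
we obtain
$$[\mathcal E]_0^\tau+\int_0^\tau\Big(\int\mathbb S(\nabla v):\nabla v+\alpha\|\nabla\partial_t\eta\|_2^2\Big)\le\int_0^\tau\mathcal R,\tag{6}$$
where
$$\begin{aligned}\mathcal R={}&-\int\Big(\rho\,DV\cdot v+(\mathbb S(\nabla V)-R^\gamma I):\nabla v\Big)-\int_\Gamma\mathcal LH\,\partial_t\eta\\&-\int\Big((\gamma-1)P(\rho|R)\operatorname{div}V+(\rho-R)P''(R)(DR+R\operatorname{div}V)\Big).\end{aligned}$$

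To estimate $\mathcal R$, write
$$\begin{gathered}A=\partial_tU+U\cdot\nabla U,\qquad \mathbb T=\mathbb S(\nabla U)-r^\gamma I,\\ G=|A|+|\nabla r|+|\nabla U|,\qquad a(t)=1+\|\nabla U\|_\infty+\|A\|_2\in L^2(0,T).\end{gathered}$$
The *residuals* of the triple are
$$f=\partial_tr+\operatorname{div}(rU),\qquad F(\phi)=\int_{\Omega_H}(rA\cdot\phi+\mathbb T:\nabla\phi)+\int_\Gamma\mathcal LH\,\psi,$$
where $\phi\in W^{1,3/2}(\Omega_H)$ and $(\phi,\psi)$ is compatible. For a strong solution, $f=0$, and $F=0$ by Green's formula. By Lemma 2(a,b), we may take $\phi=v\circ\Phi^{-1}$ and $\psi=\partial_t\eta$.

**Proposition 4.** *For every comparison triple and almost every $\tau$,*
$$\mathcal E(\tau)+\frac\mu2\int_0^\tau\|\nabla v\|_2^2\le\mathcal E(0)+C\int_0^\tau\Big(a^2\mathcal E+\|(\rho-R)G^\Phi\|_{m'}^2+\|(\rho-R)f^\Phi\|_1+|F(v\circ\Phi^{-1})|\Big).\tag{7}$$

*Proof.* Let $\omega=|\nabla\Phi-I|$, let $N=\mathcal E^{1/2}+\|\nabla v\|_2$, and let
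$$\xi=D\Phi-V=\partial_t\Phi+(\nabla\Phi)v+(\nabla\Phi-I)V.$$
By (5), $\|v\|_m+\|\xi\|_m+\|\omega\|_m\le CN$.

The chain rule reads $D(g^\Phi)=(\partial_tg+U\cdot\nabla g)^\Phi+\xi\cdot(\nabla g)^\Phi$. Together with $\nabla V=(\nabla U)^\Phi\nabla\Phi$ and the boundedness of $\nabla\Phi$, it gives
$$\begin{aligned}DV&=A^\Phi+O(a|\xi|),&\mathbb S(\nabla V)-R^\gamma I&=\mathbb T^\Phi+O(a\omega),\\ \operatorname{div}V&=O(a),&DR+R\operatorname{div}V&=f^\Phi+O\big(G^\Phi(|\xi|+\omega)\big).\end{aligned}$$
The determinant and adjugate of $\nabla\Phi$ are $1+O(\omega)$ and $I+O(\omega)$. Changing variables therefore gives
$$F(v\circ\Phi^{-1})=\int\Big(RA^\Phi\cdot v+\mathbb T^\Phi:\nabla v+O\big(\omega|A^\Phi||v|+a\omega|\nabla v|\big)\Big)+\int_\Gamma\mathcal LH\,\partial_t\eta.$$
Add this to $\mathcal R$. The stress terms and the plate terms cancel, leaving
$$\begin{aligned}\mathcal R+F(v\circ\Phi^{-1})\le{}&C\int\Big(aP(\rho|R)+a\rho|v||\xi|+a\omega|\nabla v|+\omega|A^\Phi||v|\Big)\\&+C\int|\rho-R|\Big(G^\Phi(|v|+|\xi|+\omega)+|f^\Phi|\Big).\end{aligned}\tag{8}$$
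By Hölder's inequality and Lemma 2, the first integral is at most a constant times
$$a\mathcal E+a\|\sqrt\rho\,v\|_2\|\rho\|_\gamma^{1/2}\|\xi\|_m+a\|\omega\|_2\|\nabla v\|_2+\|\omega\|_{12}\|A^\Phi\|_{3/2}\|v\|_4\le Ca\mathcal E^{1/2}N.$$
The second is at most $C\|(\rho-R)G^\Phi\|_{m'}N+\|(\rho-R)f^\Phi\|_1$. Insert these bounds in (6) and apply Young's inequality. $\square$

## 5. Proof of Theorem A

Since $K^{-1}\le R\le K$, we have $P(\rho|R)\ge c|\rho-R|^2$ where $|\rho-R|\le1$, and $P(\rho|R)\ge c|\rho-R|^\gamma$ elsewhere. Splitting accordingly,
$$|\rho-R|=\varrho_1+\varrho_2,\qquad \|\varrho_1\|_2^2+\|\varrho_2\|_k^k\le C\mathcal E\quad(1\le k\le\gamma).\tag{9}$$

### 5.1. The main case

Suppose that $d=3$, or that $d=2$ and $q>\gamma/(\gamma-1)$. Put $k=\min(\gamma,2)$. The hypotheses allow us to choose $m$ in (1) with $1/k+1/q+1/m<1$.

The strong solution is then a comparison triple, with $f=0$, $F=0$ and $\mathcal E(0)=0$. Since $\mathcal E$ is bounded, (9) gives $\|\rho-R\|_k\le C\mathcal E^{1/2}$. By Hölder's inequality and Lemma 2(b), (7) becomes
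$$\mathcal E(\tau)\le C\int_0^\tau\big(a^2+\|G\|_q^2\big)\mathcal E.$$
Gronwall's lemma gives $\mathcal E=0$. Hence $h=H$, the map $\Phi$ is the identity, $\rho=r>0$, and $u=U$. $\square$

### 5.2. The remaining exponents in dimension two

Let $d=2$ and $2<q\le\gamma/(\gamma-1)$. Now $\rho\,G^\Phi$ need not be integrable, so we apply Proposition 4 to an average of the strong solution. Choose $m$ in (1) so that also $1/m+1/q<1/2$. Note that $m'<\gamma$.

**The equations on the rectangle $\mathcal C$.** In the variables $y=(X,s)$, the residuals take the form
$$\bar f=\partial_t\bar r+B\cdot\nabla\bar r+Q_0,\qquad F(\phi)=\int_{\mathcal C}\big(M\partial_t\bar U\cdot\bar\phi+Q_1\cdot\bar\phi+Q_2:\nabla\bar\phi\big)+\int_\Gamma\mathcal LH\,\psi.$$
Here $M=H\bar r$, $Q_0=\overline{r\operatorname{div}U}$, and
$$B=\Big(\bar U_1,\ \frac{(1-s)(\partial_tH+\bar U_1\partial_XH)-\bar U_2}{H}\Big).$$
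Each $Q_i$ is affine in $\nabla\bar U$. Its coefficients are smooth functions of the bounded vector
$$\Theta=(s,H,\partial_XH,\partial_tH,\bar U,\bar r)\in W^{1,2}L^2.$$

The field $B$ is bounded, vanishes on $\partial\mathcal C$, and lies in $L^2W^{1,\infty}$. Its flow is therefore uniformly bi-Lipschitz. Also $Q_0\in L^1W^{1,q}$. Integrating $\bar f=0$ along the flow, from one time at which $\bar r\in W^{1,q}$, shows that $\bar r(t)$ is bounded in $W^{1,q}$ on all of $[0,T]$. Hence $Q_0\in L^2W^{1,q}$.

**Averaging.** We work on $(0,T')$, with $T'<T$ arbitrary and $\delta$ small. Define
$$\langle g\rangle(t)=\frac1{\delta^2}\int_0^{\delta^2}g(t+\sigma)\,d\sigma,\qquad \Pi g(y)=\frac1{|\mathcal C|}\int_{\mathcal C}g\big((1-\delta)y+\delta y'\big)\,dy'.$$
Then $\nabla\Pi g=(1-\delta)\Pi\nabla g$, and
$$\|\Pi g-g\|_q\le C\delta\|\nabla g\|_q,\qquad \|\Pi g\|_q+\delta^{2/q}\|\Pi g\|_\infty\le C\|g\|_q.\tag{10}$$
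Set $(\bar r_\delta,\bar U_\delta,H_\delta)=(\Pi\bar r,\langle\bar U\rangle,\langle H\rangle)$. This is a comparison triple with $p=m$ and with $K$ bounded independently of $\delta$. A subscript $\delta$ marks the quantities formed from it.

For $0\le\sigma\le\delta^2$,
$$\sup_t\Big(\|\Theta(t+\sigma)-\Theta(t)\|_2+\|H(t+\sigma)-H(t)\|_{W^{2,2}}\Big)+\|\bar U(\cdot+\sigma)-\bar U\|_{L^2W^{1,q}}\le C\delta.\tag{11}$$
The first two bounds follow from Cauchy–Schwarz in time. The third interpolates between $O(\delta^2)$ in $L^2L^q$ and $O(1)$ in $L^2W^{2,q}$. By averaging and (10), the same bounds hold for $\Theta_\delta-\Theta$, $H_\delta-H$ and $\bar U_\delta-\bar U$.

Since $\nabla\bar U\in L^2L^\infty$ and $\partial_tH$ is a trace of $\bar U_2$, it follows that
$$\|Q_{i,\delta}-Q_i\|_{L^2L^2}+\|\langle Q_i\rangle-Q_i\|_{L^2L^2}+\|B_\delta-B\|_{L^2L^\infty}\le C\delta.\tag{12}$$
Moreover, $\partial_t\bar U_\delta$ is $O(1)$ in $L^2L^q$ and $O(\delta^{-2})$ in $L^2W^{2,q}$. The inequality $\|g\|_\infty\le C\|g\|_q^{1-1/q}\|g\|_{W^{2,q}}^{1/q}$ and (10) give
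$$\|a_\delta\|_{L^2}+\|G_\delta\|_{L^2L^q}+\delta^{2/q}\|G_\delta\|_{L^2L^\infty}\le C.\tag{13}$$

**The residuals.** Subtracting $\Pi\bar f=0$ from $\bar f_\delta$ gives
$$|\bar f_\delta|\le C\big(\|B_\delta-B\|_\infty+\delta\|B\|_{W^{1,\infty}}\big)\Pi|\nabla\bar r|+|Q_{0,\delta}-\Pi Q_0|.$$
Subtracting $\langle F\rangle=0$ from $F_\delta$, with $\bar\phi$ fixed, cancels the plate term:
$$F_\delta(\phi)=\int_{\mathcal C}\Big(\big(M_\delta\langle\partial_t\bar U\rangle-\langle M\partial_t\bar U\rangle+Q_{1,\delta}-\langle Q_1\rangle\big)\cdot\bar\phi+\big(Q_{2,\delta}-\langle Q_2\rangle\big):\nabla\bar\phi\Big).$$
Since $\|M_\delta(t)-M(t+\sigma)\|_2\le C\delta$, the two terms containing $M$ together contribute at most $C\delta\,\langle\|\partial_t\bar U\|_q\rangle\|\bar\phi\|_m$. Using (10), (12) and the bi-Lipschitz bound in Lemma 2(b), we obtain
$$\|f_\delta\|_{L^2L^2}\le C\delta,\qquad \|f_\delta\|_{L^2L^\infty}\le C,\qquad |F_\delta(v_\delta\circ\Phi_\delta^{-1})|\le\delta\,c_\delta(t)\|\nabla v_\delta\|_2,\tag{14}$$
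with $\|c_\delta\|_{L^2}\le C$.

**The initial error.** At any time at which $h=H$, we claim that
$$\|R_\delta-r\|_2+\|V_\delta-U\|_2\le C\delta.\tag{15}$$
At such a time $\beta_\delta\le C\delta$, so $Z_\delta=(1-s)H+O(\delta)$ by (4). Thus $(R_\delta,V_\delta)(x)=(\bar r_\delta,\bar U_\delta)(X,s)$ and $(r,U)(x)=(\bar r,\bar U)(X,s')$, where $s'=1-z/H$ and $|s-s'|\le C\delta$. Now
$$|g(X,s)-g(X,s')|\le\int_{|\sigma-s'|\le C\delta}|\partial_sg(X,\sigma)|\,d\sigma,$$
and the right side has $L^2$ norm at most $C\delta\|\partial_sg\|_2$. Apply this to $g=(\bar r_\delta,\bar U_\delta)$, which is bounded in $W^{1,2}$, and use $\|\Theta_\delta-\Theta\|_2\le C\delta$. This proves (15). In particular, $\mathcal E_\delta(0)\le C\delta^2$.

**Conclusion.** By (9),
$$\begin{aligned}\|(\rho-R_\delta)G_\delta^{\Phi_\delta}\|_{m'}^2&\le C\big(\mathcal E_\delta\|G_\delta\|_q^2+\mathcal E_\delta^{2/m'}\|G_\delta\|_\infty^2\big),\\ \|(\rho-R_\delta)f_\delta^{\Phi_\delta}\|_1&\le C\big(\mathcal E_\delta^{1/2}\|f_\delta\|_2+\mathcal E_\delta\|f_\delta\|_\infty\big).\end{aligned}$$
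Put $Y(\tau)=\delta^{-2}\big(\mathcal E_\delta(\tau)+\frac\mu4\int_0^\tau\|\nabla v_\delta\|_2^2\big)$ and $\nu=2-4/m-4/q>0$. Then (7), (13) and (14) give
$$Y(\tau)\le C+\int_0^\tau g_\delta\,(1+Y+\delta^\nu Y^2)=:\widehat Y(\tau),\qquad \|g_\delta\|_{L^1}\le C,$$
where $g_\delta\ge0$ and $C\ge1$. As long as $\widehat Y\le\delta^{-\nu}$, we have $\widehat Y'\le3g_\delta\widehat Y$, and so $\widehat Y\le Ce^{3C}$. For small $\delta$, continuity extends this bound to all of $(0,T')$.

Letting $\delta\to0$ first gives $h=H$. Then (15) holds at every time, so (9) and Lemma 1 give $\rho=r$ and $u=U$. $\square$

## Appendix. The other main result of [12]

Main result I of [12] has two parts. One is the relative energy inequality for smooth $R>0$, $V$ and $H$, with $(V,\partial_tH)$ a test pair. This is (6), whose derivation for smooth functions needs only (C), (M), (E) and (R). We have regrouped the pressure terms and corrected some misprinted signs in the remainder.

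The other part is the following theorem. As in [9, 12], we test with differences of the displacement. We use one-sided translations, following Savaré [10], which avoids flattening $\partial\Gamma$.

**Theorem B.** *Let $(\rho,u,h)$ be a finite energy weak solution with $\inf h>0$ and $\gamma>d/2$. Put $\theta_*=1/2$ if $\alpha=0$ and $\theta_*=1$ if $\alpha>0$. Then $h-1\in L^2W^{2+\sigma,2}(\mathbb R^n)$, and hence $\nabla h\in L^2L^\infty$, whenever*
$$0<2\sigma<\min\Big\{\theta_*,\ \ 1-n\Big(\frac1\gamma+\frac2{2^*}-\frac12\Big),\ \ \theta_*-n\Big(\frac1\gamma+\frac1{2^*}-\frac12\Big)\Big\}.$$

Substituting the values of $d$ and $\theta_*$ gives exactly the four ranges in [12].

*Proof.* Since $\Gamma$ is Lipschitz, $\overline\Gamma$ has a finite smooth partition of unity with the following property. For each member $\vartheta$ there is an open cone of vectors $y$ such that $(\overline\Gamma\cap\operatorname{supp}\vartheta)+y\subset\Gamma$ when $y$ is small. For such $y$, put
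$$w=\vartheta(h-1),\qquad g=w-w(\cdot-y),\qquad \psi=\vartheta g\in W_0^{2,2}(\Gamma).$$
Translation invariance of the $L^2$ norm, the product rule and one integration by parts give
$$\tfrac12\|\Delta g\|_2^2=\int_{\mathbb R^n}\Delta w\,\Delta g=\int_\Gamma\Delta h\,\Delta\psi+O(\|g\|_{W^{1,2}}).$$

Test (M) with $(\chi\psi\mathbf e,\psi)$, as in Lemma 3, first mollifying $\psi$ in time. Hölder's inequality yields
$$\|\Delta g\|_{L^2L^2}^2\le C\big(\|g\|_{L^\infty L^\infty}+\|g\|_{L^\infty W^{1,p_2}}+\|\partial_tg\|_{L^2L^{p_1}}\big),\qquad \frac1{p_i}=\min\Big\{\frac12,\,1-\frac1\gamma-\frac im\Big\}.$$
We know that $w\in L^\infty W^{2,2}$. By Lemma 1, or by (E) if $\alpha>0$, also $\partial_tw\in L^2W^{\theta,2}$ for every $\theta<\theta_*$. For $2\le p\le\infty$, Sobolev embedding gives
$$\|\varphi-\varphi(\cdot-y)\|_p\le C|y|^{2\sigma}\|\varphi\|_{W^{\theta,2}}\qquad\text{if }0<2\sigma<\min\Big\{1,\ \theta-n\Big(\frac12-\frac1p\Big)\Big\}.$$
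Apply this to $w$, $\nabla w$ and $\partial_tw$, with $m$ close to $2^*$. We obtain $\|\Delta g\|_{L^2L^2}^2\le C|y|^{2\sigma}$.

Every small vector is a difference of two vectors of comparable length in the cone, so this bound holds for all small $y$. Integrating it against $|y|^{-n-2\sigma'}$ gives $\Delta w\in L^2W^{\sigma',2}$ for every $\sigma'<\sigma$. Since the range of $\sigma$ is open, summing over the partition proves the theorem. $\square$

## References

1. H. Amann, *Linear and Quasilinear Parabolic Problems*, Vol. I, Birkhäuser, 1995.
2. E. Feireisl, B. J. Jin, A. Novotný, Relative entropies, suitable weak solutions, and weak-strong uniqueness for the compressible Navier–Stokes system, *J. Math. Fluid Mech.* 14 (2012), 717–730.
3. E. Feireisl, A. Novotný, Y. Sun, Suitable weak solutions to the Navier–Stokes equations of compressible viscous fluids, *Indiana Univ. Math. J.* 60 (2011), 611–631.
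4. P. Germain, Weak-strong uniqueness for the isentropic compressible Navier–Stokes system, *J. Math. Fluid Mech.* 13 (2011), 137–146.
5. D. Lannes, Well-posedness of the water-waves equations, *J. Amer. Math. Soc.* 18 (2005), 605–654.
6. J.-L. Lions, E. Magenes, *Non-Homogeneous Boundary Value Problems and Applications*, Vol. I, Springer, 1972.
7. Y. Liu, S. Mitra, Š. Nečasová, Weak solutions and singular limits for a compressible fluid-structure interaction problem with slip boundary conditions, arXiv:2405.09908.
8. P. R. Mensah, P. M. Ngougoue Ngougoue, Blow-up criteria and weak–strong uniqueness for compressible fluid–viscoelastic shell interactions, arXiv:2605.04314.
9. B. Muha, S. Schwarzacher, Existence and regularity for weak solutions for a fluid interacting with a non-linear shell in 3D, arXiv:1906.01962.
10. G. Savaré, Regularity results for elliptic equations in Lipschitz domains, *J. Funct. Anal.* 152 (1998), 176–201.
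11. S. Schwarzacher, M. Sroczinski, Weak-strong uniqueness for an elastic plate interacting with the Navier Stokes equation, arXiv:2003.04049.
12. S. Trifunović, Compressible fluids interacting with plates – regularity and weak-strong uniqueness, arXiv:2101.00505.
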